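\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\blk}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\title{A three-color ASM--TSSCPP theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the equinumerosity of alternating sign matrices (ASMs) and totally symmetric self-complementary plane partitions (TSSCPPs) to a two-parameter identity with weights throughout the bulk of both objects. An ASM is weighted by the residues modulo $3$ of its heights. A TSSCPP is weighted by the residues modulo $3$ of the steps of its lattice paths, times a Chebyshev factor depending only on their endpoints. Thus the domain wall partition function of the three-color model is a sum over TSSCPPs. For vertically symmetric ASMs and matching pairs of TSSCPPs no endpoint factor is needed, and we obtain a joint equidistribution of two bulk statistics.
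\end{abstract}

\maketitle

\section{Introduction}

An \emph{alternating sign matrix} (ASM) of order $n$ is an $n\times n$ matrix in which the nonzero entries of every row and column read $1,-1,1,\ldots,-1,1$. A \emph{totally symmetric self-complementary plane partition} (TSSCPP) of order $n$ is an order ideal of $\{1,\ldots,2n\}^3$ that is fixed by permuting coordinates and is sent to its complement by the central reflection. By theorems of Andrews~\cite{And}, Zeilberger~\cite{Zei} and Kuperberg~\cite{Kup1}, the two families have the same size. Striker~\cite{Str} realized both as order ideals of subposets of one tetrahedral poset. She then compared them through two weighted expansions of the tournament generating function, and found that the two weights look quite different.

It is natural to ask which weights do pass from one family to the other. The refinements proposed by Mills, Robbins and Rumsey~\cite{MRR1} and by Krattenthaler concern truncations and boundary statistics, which take $O(n)$ values. These refinements are established in~\cite{Zei,FZ} and, very recently, in~\cite{GM1,GM2}. Bulk statistics, which have a contribution from every site, have been matched between ASMs and descending plane partitions~\cite{BDZ}. The enumeration of TSSCPPs by one bulk statistic has been matched with a solution of the $q$KZ equation~\cite{DZ}.

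In this paper we prove an ASM--TSSCPP identity in which both sides carry local bulk weights (Theorems~\ref{thm:one} and~\ref{thm:two}). The weights are periodic modulo $3$, and the ASM side is Baxter's three-color model~\cite{Bax} with the domain wall boundary conditions studied by Rosengren~\cite{Ros1,Ros2}. The classical theorem is the case of trivial weights, and our proof uses neither product formula. For vertically symmetric ASMs we obtain an exact equidistribution (Theorem~\ref{thm:vs}). The proofs use theta functions and are not bijective.

\section{The tetrahedral poset modulo three}

All congruences between integers are modulo $3$. We write $\chi(P)=1$ if the statement $P$ holds and $\chi(P)=0$ otherwise.

\begin{definition}
The \emph{heights} of an ASM $A$ of order $n$ are the integers
\[
h_{ij}=i+j-2\sum_{i'\le i,\ j'\le j}A_{i'j'},\qquad 0\le i,j\le n.
\]
A height is \emph{interior} if $0<i,j<n$. Let $m(A)$ be the number of interior heights congruent to $-n$. For variables $t_0,t_1,t_2$, indexed modulo $3$, put
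\[
\mathcal A_n(t_0,t_1,t_2)=\sum_A\ \prod_{0<i,j<n}t_{h_{ij}},
\]
the sum being over all ASMs of order $n$.
\end{definition}

We use the standard encoding of TSSCPPs by paths~\cite{Dor,Ste}. A \emph{nest} of order $n$ is a family of vertex-disjoint paths $P_0,\ldots,P_{n-1}$ with steps $(1,\pm1)$, where $P_i$ runs from $(-i,3i)$ to some point $(0,e_i)$. Necessarily $e_0<\cdots<e_{n-1}$. To obtain the nest from a TSSCPP array $\alpha\in Y_n(\{b,r,(g),y\})$ of~\cite{Str}, send the entry $\alpha_{i,j}$ to the point $(1-i,\ i+2j+2\alpha_{i,j}-3)$. Diagonals become paths, upsets become up steps, and the yellow inequalities say that the paths are disjoint. From now on we identify TSSCPPs with nests.

\begin{definition}
Call a vertex $(x,y)$ \emph{marked} if $y\equiv1$. For a TSSCPP $T$ of order $n$, let $k(T)$ be the number of steps incident to a marked vertex, and put
\[
b(T)=\sum_{i=0}^{n-1}(-1)^i\chi(e_i\equiv1),\qquad
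\nu(T)=\begin{cases}b(T),&n\text{ odd},\\ 1-b(T),&n\text{ even}.\end{cases}
\]
\end{definition}

These statistics are local on the tetrahedral poset. Adding an element to an ASM order ideal moves one height between $h-1$ and $h+1$, where $h$ depends only on the element. The resulting change in $m$ depends only on $h$ modulo $3$. Adding an element to a TSSCPP order ideal moves one vertex between levels $y-1$ and $y+1$. The change in $k$ depends only on $y$ modulo $3$ and on whether the vertex is an endpoint. The statistic $\nu$ sees only the endpoints, which correspond to one face of the tetrahedron.

Recall that for an integer $\nu$, both $\cos\nu\phi$ and $\sin\nu\phi/\sin\phi$ are polynomials in $\cos\phi$.

\begin{theorem}\label{thm:one}
Let $n\ge1$, $c=\cos\phi$ and $\ell=\frac13\bigl((n-1)(n-3)-8\chi(n\equiv2)\bigr)$. Then
\begin{equation}\label{eq:one}
\sum_{A}c^{2m(A)}=c^{\ell}\sum_{T}c^{k(T)}\cos\bigl(\nu(T)\phi\bigr),
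\end{equation}
where $A$ runs over the ASMs and $T$ over the TSSCPPs of order $n$.
\end{theorem}

For example, let $n=3$, so that $\ell=0$. The seven ASMs have $m=0,1,1,1,1,2,2$. The seven nests, with each path given by its sequence of levels, contribute as follows.
\[
\begin{array}{c|ccccccc}
P_1&32&32&32&32&34&34&34\\
P_2&656&654&676&678&656&676&678\\ \hline
k&0&1&2&2&1&3&3\\
\nu&0&1&0&0&-1&-1&-1\\
c^k\cos\nu\phi&1&c^2&c^2&c^2&c^2&c^4&c^4
\end{array}
\]

Theorem~\ref{thm:one} is a special case of the next result, which determines the joint distribution of all three residues. Since $\mathcal A_n$ is homogeneous, the normalization $t_0t_1t_2=1$ loses nothing.

\begin{theorem}\label{thm:two}
Let $n\ge1$, and let $t_0,t_1,t_2,\kappa$ be nonzero complex numbers with
\begin{equation}\label{eq:surface}
t_0t_1t_2=1,\qquad t_0^{-1}+t_1^{-1}+t_2^{-1}=\kappa^{-4}+2\kappa^2.
\end{equation}
Put $t=t_{-n}$ and $c=\cos\phi=\kappa^3$. Then
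\begin{equation}\label{eq:two}
\mathcal A_n(t_0,t_1,t_2)=\kappa^{-n^2}t^{-2\chi(n\equiv2)}\sum_T c^{k(T)}\,
\frac{t\sin\bigl(\nu(T)\phi\bigr)-\kappa\sin\bigl((\nu(T)-1)\phi\bigr)}{\sin\phi},
\end{equation}
where $T$ runs over the TSSCPPs of order $n$.
\end{theorem}

We will deduce both theorems by showing that ASMs and TSSCPPs are enumerated by values of a single function $F_n$. Section~\ref{sec:asm} treats ASMs, Section~\ref{sec:tsscpp} treats TSSCPPs, and Section~\ref{sec:conn} compares the two.

\section{ASMs as theta functions}\label{sec:asm}

Fix $\tau$ in the upper half plane and put $\eta=2/3$. Let $[x]=\vartheta_1(\pi x|\tau)/\vartheta_1(\pi\eta|\tau)$, where $\vartheta_1$ is Jacobi's theta function. Then $[x]$ is odd and entire, its zeros are simple and form the lattice $\mathbb Z+\tau\mathbb Z$, and
\[
[x+1]=-[x],\qquad [x+\tau]=-e^{-\pi i\tau-2\pi ix}[x],\qquad [x+3\eta]=[x],\qquad [\eta]=1,\qquad[2\eta]=-1.
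\]
Two functions \emph{have the same multipliers} if they acquire the same factors under $x\mapsto x+1$ and $x\mapsto x+\tau$. We use two standard facts.
\begin{enumerate}
\item[(T1)] Suppose two entire functions have the multipliers of $[x-z_1]\cdots[x-z_N]$. If they agree at $N$ points that are distinct modulo the lattice, and the sum of these points differs from $\sum z_i$ modulo the lattice, then the functions are equal.
\item[(T2)] A meromorphic function on $\mathbb C^n$ is entire if it has no poles in any one variable when the other variables are generic.
\end{enumerate}

Let $\mathcal H$ be the two-dimensional space of entire functions with the multipliers of $[X]^2$. It contains $\Theta_z(X)=[X+z][X-z]$ for every $z$. Put $d(x)=[x+\eta][x-\eta]/[x]$. This function is odd, has the multipliers of $[x]$, and satisfies
\begin{equation}\label{eq:dd}
d(x-\eta)\,d(x+\eta)=[x]^2.
\end{equation}
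We write $|x|=x_1+\cdots+x_n$.

\begin{definition}
For $\Theta\in\mathcal H$ let
\begin{align*}
\Lambda_n(x;\Theta)&=\Theta(\eta+|x|)\,\frac{\prod_{i<j}[x_j-x_i]}{\prod_{i\le j}[x_i+x_j]},\\
F_n(a;\Theta)&=\prod_{i\le j}d(a_i+a_j)\prod_{i<j}d(a_j-a_i)
\sum_{\varepsilon\in\{\pm1\}^n}\varepsilon_1\cdots\varepsilon_n\,
\Lambda_n(\eta+\varepsilon_1a_1,\ldots,\eta+\varepsilon_na_n;\Theta).
\end{align*}
\end{definition}

The product
\begin{equation}\label{eq:elliptic}
\Lambda_n(x;\Theta)\prod_i[x_i][x_i+\eta]
\end{equation}
is elliptic in each $x_i$. Indeed it has period $1$, and its multiplier under $x_i\mapsto x_i+\tau$ simplifies to $e^{-6\pi i\eta}=1$.

\begin{lemma}\label{lem:F}
The function $F_n(a;\Theta)$ is entire, symmetric, and even in each $a_i$. As a function of $a_1$ it has the multipliers of $[a_1]^{2n}$. Moreover, for $\sigma=\pm1$ the following hold.
\begin{enumerate}
\item[(a)] If $a_1+a_2=\sigma\eta$, then
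\[
F_n(a;\Theta)=\prod_{i=1}^2\Bigl([2a_i+\sigma\eta]\prod_{j\ge3}[a_i+a_j+\sigma\eta]^2\Bigr)\,F_{n-2}(a_3,\ldots,a_n;\Theta).
\]
\item[(b)] If $a_1=\delta-\sigma\eta$ with $\delta\in\{0,\frac12\}$, then
\[
F_n(a;\Theta)=-\prod_{j\ge2}[a_j+\delta]^2\;F_{n-1}\bigl(a_2,\ldots,a_n;\Theta(\,\cdot+\delta)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The prefactor and the sum are both antisymmetric and odd in each variable, so $F_n$ is symmetric and even. Put $x_i=\eta+\varepsilon_ia_i$, and note that $[x_i][x_i+\eta]=[a_i+\eta][a_i-\eta]$ for either sign. By the ellipticity of \eqref{eq:elliptic}, the sum times $[a_1+\eta][a_1-\eta]$ is an odd elliptic function of $a_1$. This gives the multipliers of $F_n$. It also shows that the sum vanishes at the four half periods and, by antisymmetry, at all lattice translates of $\pm a_j$. These zeros cancel the poles of the prefactor, while the zeros of the prefactor cancel the poles of the sum. By (T2), $F_n$ is entire.

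By evenness and $1$-periodicity it suffices to prove (a) and (b) for $\sigma=1$.

In (a) we have $d(a_1+a_2)=0$, so only the terms with $\varepsilon_1=\varepsilon_2=1$, which have a pole there, survive. For these terms
\[
\frac{d(a_1+a_2)}{[x_1+x_2]}\to-1,\qquad
d(a_2-a_1)[x_2-x_1]=-[2a_1][2a_2],\qquad
\frac{d(2a_i)}{[2x_i]}=\frac{[2a_i+\eta]}{[2a_i]}\quad(i=1,2).
\]
Since $x_1+x_2=2$, the variables $x_1,x_2$ drop out of $\Theta$ and out of the factors of $\Lambda_n$ that join them to $x_j$ for $j\ge3$. Finally, \eqref{eq:dd} gives $d(a_j+a_1)d(a_j-a_2)=[a_1+a_j+\eta]^2$, and likewise with $1$ and $2$ exchanged.

In (b) we have $d(2a_1)=0$, so only the terms with $\varepsilon_1=1$ survive. Then $x_1=\delta$ and $d(2a_1)/[2x_1]\to-1$. For $j\ge2$ we have $[x_j-x_1]/[x_j+x_1]=(-1)^{2\delta}$, and \eqref{eq:dd} gives $d(a_j+a_1)d(a_j-a_1)=(-1)^{2\delta}[a_j+\delta]^2$.
\end{proof}

We now recall the elliptic solid-on-solid model. Fix a generic $\lambda$ and put $\theta_h=[\lambda+h\eta]$, which depends only on $h$ modulo $3$. Given a parameter $u$, weight a $2\times2$ block of adjacent heights by
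\begin{equation}\label{eq:weights}
\blk{h}{h\pm1}{h\pm1}{h\pm2}\mapsto[u+\eta],\qquad
\blk{h}{h\pm1}{h\mp1}{h}\mapsto[u]\frac{\theta_{h\pm1}}{\theta_h},\qquad
\blk{h}{h\pm1}{h\pm1}{h}\mapsto\frac{[\lambda+h\eta\mp u]}{\theta_h}.
\end{equation}
Let $Z_n(x;y;\lambda)$ be the sum, over ASMs of order $n$, of the product of the $n^2$ block weights, where block $(i,j)$ has parameter $u_{ij}=x_i-y_j$. Put $Z_0=1$ and $\widehat Z_n=\theta_{n-1}\theta_{n+1}Z_n$. The following restates \cite[Proposition~3.1, Lemmas~3.2 and~3.3]{Ros1} in our normalization.

\begin{lemma}[Baxter, Rosengren]\label{lem:Z}
The function $\widehat Z_n$ is entire in $x$ and $y$, and symmetric in each of these two sets of variables. In every $x_i$ and $y_j$ it has the multipliers of
\[
\frac{[\lambda-|x|+|y|]}{[|x|-|y|]}\prod_{i,j}[x_i-y_j].
\]
With $x_1$ and $y_1$ omitted from $\widehat Z_{n-1}$, we have
\[
\widehat Z_n(\lambda)\big|_{u_{11}=-\eta}=\prod_{j\ge2}[u_{1j}][u_{j1}]\cdot\widehat Z_{n-1}(\lambda),\qquad
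\widehat Z_n(\lambda)\big|_{u_{11}=0}=\prod_{j\ge2}[u_{1j}+\eta][u_{j1}+\eta]\cdot\widehat Z_{n-1}(\lambda+\eta).
\]
\end{lemma}

We use these properties for interpolation, in the manner of Izergin and Korepin. For other formulas for $Z_n$ at a cube root of unity, see~\cite{Ros1,Ros3}.

\begin{proposition}\label{prop:master}
Let $Y_n(a;\lambda)$ be the value of $\widehat Z_n$ at $x_i=\eta+a_i$, $y_j=-a_j$. Then
\[
Y_n(a;\lambda)=(-1)^{n+1}F_n(a;\Theta_z),\qquad\text{where } z=\lambda-n\eta-|a|.
\]
\end{proposition}

\begin{proof}
For $n=0$ both sides equal $[\lambda-\eta][\lambda+\eta]$. Let $n\ge1$, assume the result for smaller $n$, and take $\lambda,a_2,\ldots,a_n$ generic. By Lemma~\ref{lem:Z}, the left side is an entire function of $a_1$ with the multipliers of $[a_1]^{2n}[z]^2$. The same holds for the right side by Lemma~\ref{lem:F}, because the coordinates of $\Theta_z$ in a fixed basis of $\mathcal H$ have the multipliers of $[z]^2$. As $\lambda$ is generic, (T1) reduces the claim to the $2n+2$ points
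\[
a_1=\sigma\eta-a_j\quad(2\le j\le n),\qquad a_1=\delta-\sigma\eta\quad(\delta=0,\tfrac12),\qquad\sigma=\pm1.
\]

Here $u_{ij}=\eta+a_i+a_j$. Thus, if $a_i+a_j\in\sigma\eta+2\mathbb Z$, Lemma~\ref{lem:Z} lets us delete row $i$ and column $j$. Each other deleted block $(i',j')$ contributes the factor $[a_{i'}+a_{j'}+\sigma\eta]$, and $\lambda$ increases by $(1-\sigma)\eta/2$. If $a_i+a_j\in\sigma\eta+1+2\mathbb Z$ there is an additional factor $-1$, since each weight in \eqref{eq:weights} changes sign under $u\mapsto u+1$.

For the first kind of point we may take $j=2$. Delete row $1$ with column $2$, and then row $2$ with column $1$. This produces the factor of Lemma~\ref{lem:F}(a) times $Y_{n-2}(a_3,\ldots,a_n;\lambda+(1-\sigma)\eta)$. The new value of $z$ is $z+3\eta$, so $\Theta_z$ is unchanged, and the two sides agree by induction.

For the second kind of point, delete row $1$ with column $1$. This produces
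\[
(-1)^{2\delta}\prod_{j\ge2}[a_j+\delta]^2\;Y_{n-1}\bigl(a_2,\ldots,a_n;\lambda+(1-\sigma)\eta/2\bigr).
\]
The new value $z'$ lies in $z+\delta+2\mathbb Z$, so $\Theta_z(X+\delta)=(-1)^{2\delta}\Theta_{z'}(X)$. The two sides agree by Lemma~\ref{lem:F}(b) and induction.
\end{proof}

At $a=0$ the model becomes the three-color model, as in \cite[\S8]{Ros1}. We record the normalization.

\begin{lemma}\label{lem:hom}
Let $\Pi=\theta_0\theta_1\theta_2$, $t_h=\Pi/\theta_h^3$ and $t=t_{-n}$. Then $t_0t_1t_2=1$ and
\[
Y_n(0;\lambda)=\frac{\Pi}{\theta_{-n}}\,t^{2\chi(n\equiv2)-1}\,\mathcal A_n(t_0,t_1,t_2).
\]
\end{lemma}

\begin{proof}
At $u=\eta$, the weights \eqref{eq:weights} become
\begin{equation}\label{eq:homweight}
\blk{h_1}{h_2}{h_3}{h_4}\mapsto\pm\frac{\Pi}{\theta_{h_1}\theta_{h_3}\theta_{h_4}},
\end{equation}
with a minus sign exactly when $h_4=h_1\pm2$. Each northwest to southeast diagonal of heights begins and ends with the same value, so the number of minus signs is even. Every interior height occurs in three denominators, and the boundary heights contribute $\theta_0^{-2}\theta_n^{-1}\prod_{j=1}^{n-1}\theta_j^{-6}$. Hence
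\[
Y_n(0;\lambda)=\frac{\Pi}{\theta_n}Z_n
=\frac{\Pi}{\theta_{-n}}\cdot\Bigl(\frac{\Pi\,\theta_{-n}}{\theta_0^2\theta_n^2}\prod_{j=1}^{n-1}t_j^2\Bigr)\cdot\mathcal A_n.
\]
For $n\equiv0,1,2$ the middle factor equals $t_0^{-1}$, $t_2^{-1}$, $t_1$, respectively.
\end{proof}

\section{TSSCPPs as theta functions}\label{sec:tsscpp}

Let $\langle x\rangle=[x+\frac12]$, an even function. Choose $\kappa$ and $\xi$ with
\begin{equation}\label{eq:kappa}
\kappa^2=\frac{\langle\eta\rangle}{\langle0\rangle}
=-\frac12\prod_{j\ge1}\frac{1-q^j+q^{2j}}{(1+q^j)^2}\quad(q=e^{2\pi i\tau}),\qquad c=\kappa^3,\qquad \xi+\xi^{-1}=2c.
\end{equation}
Put $\kappa_r=1$ if $r\equiv0$ and $\kappa_r=\kappa$ otherwise. Define the elliptic functions
\[
\psi_r(x)=\kappa_r\frac{\langle x-r\eta\rangle}{\langle x\rangle}\left(\frac{[x-\eta]}{[x+\eta]}\right)^{r}\quad(r\in\mathbb Z),\qquad
\omega(s)=-\frac{[s]^2}{[s+\eta][s-\eta]}.
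\]
Write $\rho=\psi_3$. Then $\psi_0=1$, $\psi_{r+3}=\rho\,\psi_r$ and $\rho(-x)=1/\rho(x)$. The $\psi_r$ will be the Bloch solutions of the recurrence for our weighted paths. Theta function solutions of this kind are familiar from periodic dimer models; see~\cite{Foc}. All the series below converge when the variables are near $\eta$, where $\rho$ vanishes.

\begin{lemma}\label{lem:psi}
With $W=\kappa^{-2}\omega(x-\eta)$ we have
\begin{equation}\label{eq:rec}
\psi_{r+1}=W\bigl(\kappa_{r-1}^3\psi_r+\kappa_r^3\psi_{r-1}\bigr).
\end{equation}
Furthermore,
\begin{equation}\label{eq:Phi}
\Phi_0(x):=\sum_{r\ge0,\ r\equiv0}\psi_r(x)=\frac{[x][x+\eta]^3}{[2x]},\qquad
\Phi_1(x):=\sum_{r\ge0,\ r\not\equiv0}\psi_r(x)=-\frac{[x]^2[x+\eta][x-\eta]}{\kappa\,[2x]}.
\end{equation}
\end{lemma}

\begin{proof}
After clearing common factors, \eqref{eq:rec} reads
\[
-\kappa^2\kappa_{r+1}\langle x-(r+1)\eta\rangle[x]
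=\kappa_{r-1}^3\kappa_r\langle x-r\eta\rangle[x-\eta]+\kappa_r^3\kappa_{r-1}\langle x-(r-1)\eta\rangle[x+\eta].
\]
The three terms have the same multipliers, so by (T1) it is enough to check $x=\pm\eta$. Both cases follow from $\langle r\eta\rangle=\kappa_r^2\langle0\rangle$ and $\kappa_{r-1}\kappa_r\kappa_{r+1}=\kappa^2$.

The function $[x]\bigl([x+\eta]^3-[x-\eta]^3\bigr)$ is odd and has the multipliers of $[x]^4$. It therefore vanishes at the four half periods and is a multiple of $[2x]$. Setting $x=\eta$ shows that it equals $[2x]$. This evaluates $\Phi_0=1/(1-\rho)$. The case $r=2$ of \eqref{eq:rec} gives $\psi_1+\psi_2=\rho/(cW)$, which evaluates $\Phi_1=(\psi_1+\psi_2)\Phi_0$.
\end{proof}

We use the following basis of $\mathcal H$:
\[
\Theta^0(X)=[X]^2,\qquad\Theta^1(X)=-\kappa^{-1}[X+\eta][X-\eta].
\]
The next result is an elliptic identity of Littlewood type, which sums over the free endpoints of a nest. Its product side has the form of Okada's elliptic Schur Pfaffian~\cite{Oka}.

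\begin{proposition}\label{prop:little}
For $n\ge1$ let
\[
L_n(x)=\sum_{0\le r_1<\cdots<r_n}\xi^{\sum_j(-1)^{j-1}\chi(r_j\equiv0)}\det\bigl(\psi_{r_j}(x_i)\bigr)_{i,j=1}^n.
\]
Then $L_n(x)=\Lambda_n(x;\Theta^{(n)})\prod_i[x_i][x_i+\eta]$, where $\Theta^{(n)}=\xi\Theta^0+\Theta^1$ for odd $n$ and $\Theta^{(n)}=\Theta^0+\xi\Theta^1$ for even $n$.
\end{proposition}

The main step is to locate the poles of $L_2$. Summing geometric series suggests poles wherever $\rho(x)\rho(y)=1$. The relation $\xi+\xi^{-1}=2c$ removes all of these except $x=-y$.

\begin{lemma}\label{lem:poles}
For generic $y$, the function $L_2(x,y)$ extends to an elliptic function of $x$ that vanishes at $-\eta$. Its poles are at most simple and lie among $-y$ and the three nonzero half periods.
\end{lemma}

\begin{proof}
Let $M(r,r')=c$ if exactly one of $r,r'$ is divisible by $3$, and $M(r,r')=1$ otherwise. Since $\xi+\xi^{-1}=2c$,
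\[
\xi^{\chi(r\equiv0)-\chi(r'\equiv0)}=M(r,r')+(\xi-c)\bigl(\chi(r\equiv0)-\chi(r'\equiv0)\bigr).
\]
Therefore $L_2=K+(\xi-c)\bigl(\Phi_0(x)\Phi_1(y)-\Phi_1(x)\Phi_0(y)\bigr)$, where
\[
K(x,y)=\sum_{r,r'\ge0}\operatorname{sgn}(r'-r)M(r,r')\psi_r(x)\psi_{r'}(y).
\]
By \eqref{eq:Phi} it suffices to prove the lemma for $K$.

Eliminating $W$ from the cases $r=0,1,2$ of \eqref{eq:rec} gives
\[
c(\psi_1+\psi_2)\psi_1=\psi_2+c\psi_3,\qquad c(\psi_1+\psi_2)\psi_2=c\psi_3+\psi_4.
\]
Hence $\sum_{r'=r}^{r+2}M(r,r')\psi_{r'}=\bigl(1+c(\psi_1+\psi_2)\bigr)\psi_r$ for every $r$, the case $r\equiv0$ being trivial. Summing over periods, we obtain
\[
\psi_r+2\sum_{r'>r}M(r,r')\psi_{r'}=S\,\psi_r,\qquad\text{where }S=2\Phi_0-1+2c\,\Phi_1.
\]
It follows that $K=S(y)J-H$, where
\begin{align*}
J&=\sum_{r\ge0}\psi_r(x)\psi_r(y)=\frac{1+\psi_1(x)\psi_1(y)+\psi_2(x)\psi_2(y)}{1-\rho(x)\rho(y)},\\
H&=\Phi_0(x)\Phi_0(y)+\Phi_1(x)\Phi_1(y)+c\,\Phi_0(x)\Phi_1(y)+c\,\Phi_1(x)\Phi_0(y).
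\end{align*}
Now $K$ is antisymmetric, while $J$ and $H$ are symmetric. So $(S(x)+S(y))J=2H$, and
\begin{equation}\label{eq:K}
K=\frac{S(y)-S(x)}{S(y)+S(x)}\,H.
\end{equation}

By \eqref{eq:Phi}, the functions $1,\Phi_0,\Phi_1$ form a basis of the space of elliptic functions with at most simple poles at the three nonzero half periods. In particular $S$ is not constant. Also $(\Phi_0,\Phi_1)$ separates the remaining points of the torus, because a complete linear system of degree $3$ embeds an elliptic curve.

For generic $y$, the fraction in \eqref{eq:K} is finite at $x=-\eta$ and at the half periods. So $K$ inherits the required behavior at these points from $H$. Away from $-\eta$ and the nonzero half periods, the functions $\psi_1,\psi_2,\rho,\Phi_0,\Phi_1$ are regular. Our two expressions for $K$ show that a pole there requires both $\rho(x)\rho(y)=1$ and $S(x)=-S(y)$. The first condition says that $\Phi_0(x)=\Phi_0(-y)$. Since $S$ is odd, the second then says that $\Phi_1(x)=\Phi_1(-y)$. Thus $x=-y$ modulo the lattice. This pole is at most simple, since $\rho'(-y)\ne0$ for generic $y$.
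\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:little}]
A skew-symmetric matrix of even size with entries $f_ig_j$ for $i<j$ has Pfaffian $f_1g_2f_3g_4\cdots$. The minor summation formula~\cite{IW} therefore gives $L_n=\operatorname{Pf}\bigl(L_2(x_i,x_j)\bigr)$ for even $n$. For odd $n$ the same holds after the matrix is bordered by a last column with entries $L_1(x_i)=\xi\Phi_0(x_i)+\Phi_1(x_i)$ and the corresponding row. In particular $L_n$ is antisymmetric and elliptic in each variable. By Lemma~\ref{lem:poles} and (T2),
\[
L_n(x)\,\frac{\prod_{i\le j}[x_i+x_j]}{\prod_{i<j}[x_j-x_i]\prod_i[x_i][x_i+\eta]}
\]
is entire. Since \eqref{eq:elliptic} is elliptic, this function has the multipliers of $[\eta+|x|]^2$ in each variable. On a hyperplane where $|x|$ is constant, it is thus elliptic in each of $x_2,\ldots,x_n$, and hence constant. So it equals $\Theta^{(n)}(\eta+|x|)$ for some $\Theta^{(n)}\in\mathcal H$.

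It remains to identify $\Theta^{(n)}$. For $n=1$ this is \eqref{eq:Phi}. For $n=2$ set $x=(\eta,y)$. Since $\psi_r(\eta)=0$ for $r>0$,
\[
\Theta^{(2)}(y-\eta)\frac{[y][y-\eta]}{[2y]}=L_2(\eta,y)=\rho(y)\Phi_0(y)+\xi\Phi_1(y),
\]
and \eqref{eq:Phi} gives $\Theta^{(2)}=\Theta^0+\xi\Theta^1$. For $n\ge3$, the residue of the Pfaffian at $x_1=-x_2$ is that of $L_2(x_1,x_2)L_{n-2}(x_3,\ldots,x_n)$. At $x_1=-x_2$, the factors of $\Lambda_n$ joining $x_1,x_2$ to the other variables cancel. Hence $\Theta^{(n)}=\Theta^{(2)}(\eta)\,\Theta^{(n-2)}=\Theta^{(n-2)}$.
\end{proof}

\begin{proposition}\label{prop:T}
We have
\[
\sum_Tc^{k(T)}\xi^{\nu(T)}=(-1)^n\kappa^{n^2}F_n(0;\xi\Theta^0+\Theta^1),
\]
where $T$ runs over the TSSCPPs of order $n$.
\end{proposition}

\begin{proof}
Give a step weight $c$ if it is incident to a marked vertex, and weight $1$ otherwise. A step between levels $2r$ and $2r+1$ then has weight $\kappa_{r-1}^3$, and a step between levels $2r-1$ and $2r$ has weight $\kappa_r^3$. Let $v_i(r)$ be the total weight of the paths from $(-i,3i)$ to $(0,2r-2)$, and let $G_r(W)$ be the polynomial $\sum_{i\ge0}v_i(r)W^i$. Removing the last step of a path and translating by $(1,-3)$ shows that
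\[
G_0=0,\qquad G_1=1,\qquad G_{r+1}=W\bigl(\kappa_{r-1}^3G_r+\kappa_r^3G_{r-1}\bigr)\quad(r\ge1).
\]
Since $\omega$ is even and $\psi_0=1$, comparison with \eqref{eq:rec} yields
\begin{equation}\label{eq:odd}
\psi_r(\eta+s)-\psi_r(\eta-s)=\bigl(\psi_1(\eta+s)-\psi_1(\eta-s)\bigr)\,G_r\bigl(\kappa^{-2}\omega(s)\bigr).
\end{equation}
Let $\beta$ be the derivative of $[x]$ at $0$. Then $\psi_1(\eta+s)=-\beta s/\kappa+O(s^2)$ and $\omega(s)=\beta^2s^2+O(s^4)$.

Expand $\sum_\varepsilon\varepsilon_1\cdots\varepsilon_nL_n(\eta+\varepsilon_1a_1,\ldots,\eta+\varepsilon_na_n)$ as a power series in $a$. By \eqref{eq:odd} and the Cauchy--Binet formula, it has no terms of degree below $n^2$. Its part of degree $n^2$ is
\[
(-1)^n\kappa^{-n^2}\Delta(a)\sum_{1\le r_1<\cdots<r_n}\xi^{\sum_j(-1)^{j-1}\chi(r_j\equiv0)}\det\bigl(v_{i-1}(r_j)\bigr)_{i,j=1}^n,
\]
where $\Delta(a)=\prod_i2\beta a_i\prod_{i<j}\beta^2(a_j^2-a_i^2)$. The endpoint $(0,2r-2)$ is marked exactly when $r\equiv0$. So by the Lindstr\"om--Gessel--Viennot lemma the last sum is $\sum_Tc^{k(T)}\xi^{b(T)}$.

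As $a\to0$, the product $\prod_i[a_i+\eta][a_i-\eta]$ tends to $(-1)^n$, and the prefactor in $F_n$ is asymptotic to $(-1)^n/\Delta(a)$. Proposition~\ref{prop:little} now gives
\[
\sum_Tc^{k(T)}\xi^{b(T)}=(-1)^n\kappa^{n^2}F_n(0;\Theta^{(n)}).
\]
For odd $n$ this is the claim. For even $n$, replace $\xi$ by $\xi^{-1}$, which also satisfies \eqref{eq:kappa}, and multiply by $\xi$.
\end{proof}

\section{Connections between ASMs, TSSCPPs, and three-colorings}\label{sec:conn}

With $c=\cos\phi$, define polynomials in $c$ by
\[
U_n=\sum_Tc^{k(T)}\frac{\sin(\nu(T)\phi)}{\sin\phi},\qquad
V_n=-\sum_Tc^{k(T)}\frac{\sin((\nu(T)-1)\phi)}{\sin\phi}.
\]
For both roots $\xi=e^{\pm i\phi}$ of $\xi+\xi^{-1}=2c$ we have
\begin{equation}\label{eq:UV}
\sum_Tc^{k(T)}\xi^{\nu(T)}=\xi U_n+V_n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
First let $t_h$ and $\kappa$ be given by Lemma~\ref{lem:hom} and \eqref{eq:kappa}, with $\tau$ and $\lambda$ generic. Then the two roots $\xi$ are distinct, so Proposition~\ref{prop:T} and \eqref{eq:UV} give
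\[
U_n=(-1)^n\kappa^{n^2}F_n(0;\Theta^0),\qquad V_n=(-1)^n\kappa^{n^2}F_n(0;\Theta^1).
\]
Evaluating at $X=\eta$ and $X=0$ shows that $\Theta_z=-[z+\eta][z-\eta]\Theta^0-\kappa[z]^2\Theta^1$. Take $a=0$ and $z=\lambda-n\eta$ in Proposition~\ref{prop:master}. Then $[z]=\theta_{-n}$, and we obtain
\[
Y_n(0;\lambda)=\kappa^{-n^2}\frac{\Pi}{\theta_{-n}}\Bigl(U_n+\frac{\kappa}{t}V_n\Bigr).
\]
Comparison with Lemma~\ref{lem:hom} gives
\begin{equation}\label{eq:AUV}
\mathcal A_n(t_0,t_1,t_2)=\kappa^{-n^2}t^{-2\chi(n\equiv2)}(tU_n+\kappa V_n),
\end{equation}
which is \eqref{eq:two} for these parameters.

For $n=2$ we have $\mathcal A_2=t_0+t_2$, $U_2=1+2c^2$ and $V_2=-c$. In this case \eqref{eq:AUV} is equivalent to the second equation of \eqref{eq:surface}. So our parameters lie on the irreducible surface \eqref{eq:surface}. Now $\kappa$ is a nonconstant function of $\tau$ alone, and $t_0$ is a nonconstant function of $\lambda$. Hence these parameters fill a nonempty open subset of the surface. Both sides of \eqref{eq:AUV} are Laurent polynomials, so they agree on the whole surface.
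\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $t_{-n}=\kappa^4$, and let the other two weights be $\kappa^{-2}$. Then \eqref{eq:surface} holds, and $\mathcal A_n=\kappa^{-2(n-1)^2}\sum_Ac^{2m(A)}$. So \eqref{eq:AUV} becomes $\sum_Ac^{2m(A)}=c^\ell(cU_n+V_n)$. Averaging \eqref{eq:UV} over the two roots $\xi$ completes the proof.
\end{proof}

Rosengren~\cite{Ros2} expressed the three-color partition function through a sequence of polynomials
\[
p_0=1,\qquad p_1(\zeta)=3\zeta+1,\qquad p_2(\zeta)=5\zeta^3+15\zeta^2+7\zeta+1,\qquad\ldots.
\]
These turn out to be TSSCPP generating functions in which no cancellation occurs.

\begin{corollary}
For $n\ge2$,
\[
p_{n-1}(\xi^2)=(2\xi^2)^{\lfloor n^2/4\rfloor}\sum_T\Bigl(\frac{\xi+\xi^{-1}}2\Bigr)^{k(T)}\xi^{b(T)},
\]
where $T$ runs over the TSSCPPs of order $n$.
\end{corollary}

\begin{proof}
Assume \eqref{eq:surface}, with $2\kappa^3=2c=\xi+\xi^{-1}$. Put $N=\lfloor n^2/4\rfloor$, $E=\sum_h t_h^{-1}$, $\zeta=\xi^2$ and $Q=\zeta^2+4\zeta+1$. Then $\kappa^4E=Q/(2\zeta)$ and $E^{-3}=\zeta(1+\zeta)^4/(2Q^3)$. Let $\tilde q$ and $\tilde r$ be the values at $E^{-3}$ of Rosengren's polynomials $\tilde q_n$ and $\tilde r_n$. After the weights of the boundary heights are removed, \cite[Theorems~3.1, 3.2 and~3.6]{Ros2} state that
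\[
\begin{array}{lll}
t^{2\chi(n\equiv2)}\mathcal A_n=E^N\tilde q-2tE^{N-2}\tilde r,\quad&
p_{n-1}(\zeta)=Q^N\tilde q-\zeta(1+\zeta)^3Q^{N-2}\tilde r\quad&(n\text{ odd}),\\[2pt]
t^{2\chi(n\equiv2)}\mathcal A_n=tE^N\tilde r-E^{N-1}\tilde q,&
p_{n-1}(\zeta)=Q^N\tilde r-\zeta(1+\zeta)Q^{N-1}\tilde q&(n\text{ even}).
\end{array}
\]
For fixed $\kappa$ the weight $t$ can vary, so we may compare coefficients of $t$ with \eqref{eq:AUV}. This gives $p_{n-1}(\zeta)=(2\zeta)^N(\xi U_n+V_n)$ for odd $n$, and $p_{n-1}(\zeta)=(2\zeta)^N(U_n+\xi V_n)$ for even $n$. By \eqref{eq:UV}, the last factor is $\sum_Tc^{k(T)}\xi^{b(T)}$ in both cases.
\end{proof}

\section{Equidistribution for vertically symmetric ASMs}

The cosine in \eqref{eq:one} comes from the free endpoints of a nest. We now show that it is not needed when two nests are glued along their endpoints.

\begin{definition}
A \emph{double nest} of order $n$ is a family of $n$ vertex-disjoint paths with steps $(1,\pm1)$, running from $(-i,3i)$ to $(i+1,3i+1)$ for $0\le i<n$. The \emph{type} of a step is the residue modulo $3$ taken by neither of its two levels. Let $s_r(D)$ be the number of steps of type $r$ in a double nest $D$.

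For a vertically symmetric ASM (VSASM) $A$ of order $2n+1$, let $m_r(A)$ be the number of pairs $(i,j)$ with $0<i<2n$, $0<j<n$ and $h_{ij}\equiv n+r$.
\end{definition}

Cut a double nest along the vertical axis, then reflect the right half and raise it by $2$. This identifies double nests with pairs $(T,T')$ of TSSCPPs of orders $n$ and $n+1$ whose endpoints satisfy $e'_{i+1}=e_i+2$. Their number is the determinant $\det\binom{i+j+1}{2i-j}_{0\le i,j<n}$ of~\cite{MRR2}, which equals the number of VSASMs of order $2n+1$~\cite{Kup2}.

\begin{theorem}\label{thm:vs}
Let $w_0w_1w_2=1$. Then
\[
\sum_A\prod_{r=0}^2w_r^{-2m_r(A)}=w_0^{-2\chi(n\not\equiv1)}w_2^{-n}\sum_D\prod_{r=0}^2w_r^{s_r(D)},
\]
where $A$ runs over the VSASMs of order $2n+1$ and $D$ over the double nests of order $n$. Consequently $-2(m_0,m_1,m_2)$ and $(s_0,s_1,s_2)$ have the same joint distribution, up to a translation depending only on $n$.
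\end{theorem}

We prove this using two lemmas, one for each side. Both sides reduce to the polynomial
\[
D_n(E)=\det_{0\le i,j<n}\Bigl(\text{coefficient of $x^iy^j$ in }\frac1{1-Exy-x^2y-xy^2}\Bigr).
\]
Our use of two-variable generating functions for such determinants follows~\cite{GX}.

\begin{lemma}\label{lem:double}
If $w_0w_1w_2=1$, then $\sum_D\prod_rw_r^{s_r(D)}=w_2^nD_n(w_0^2+w_1^2+w_2^2)$.
\end{lemma}

\begin{proof}
Put $E=w_0^2+w_1^2+w_2^2$. Let $B$ be the weighted adjacency operator on the set of levels $\mathbb Z$, and let $R$ be translation by $3$. These operators commute, and listing the walks of length three gives $B^3=EB+R+R^{-1}$. Hence the path weights $M_{ij}=B^{i+j+1}(3i,3j+1)$ satisfy
\[
M_{ij}=EM_{i-1,j-1}+M_{i-2,j-1}+M_{i-1,j-2}\qquad(i,j\ge2).
\]
The nonzero values with $\min(i,j)\le1$ are
\[
M_{00}=M_{12}=w_2,\qquad M_{10}=M_{31}=w_0w_1,\qquad M_{11}=Ew_2,\qquad M_{21}=Ew_0w_1+w_2.
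\]
Therefore
\[
\sum_{i,j\ge0}M_{ij}x^iy^j=\frac{w_2+w_0w_1x}{1-Exy-x^2y-xy^2}.
\]
The numerator acts on the coefficient matrix as a triangular matrix with diagonal entries $w_2$. Thus $\det(M_{ij})_{0\le i,j<n}=w_2^nD_n(E)$, and the Lindstr\"om--Gessel--Viennot lemma finishes the proof.
\end{proof}

For the other side we need Filali's determinant~\cite{Fil}, which we take in the form given in \cite[\S2]{Hie}. Consider $(2n+1)\times(n+1)$ integer arrays in which adjacent entries differ by $1$. The top row is $0,1,\ldots,n$, the right column is $n,n-1,\ldots,-n$, the bottom row is $0,-1,\ldots,-n$, and the left column is $0,\pm1,0,\ldots,\pm1,0$.

A block in position $(2i-1,j)$ is transposed and then weighted by \eqref{eq:weights} with $u=\eta+a_i-a'_j$. A block in position $(2i,j)$ has its two rows exchanged and is then weighted with $u=\eta+a_i+a'_j$. The $i$th nonzero entry of the left column has weight
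\[
\frac{[\gamma-\eta-a_i]}{[\gamma+\eta+a_i]}\quad\text{if it is $1$},\qquad
\frac{[\lambda+\gamma-\eta-a_i]}{[\lambda+\gamma+\eta+a_i]}\quad\text{if it is $-1$}.
\]
Filali's formula states that the total weight of all such arrays is
\begin{equation}\label{eq:filali}
\prod_{i=1}^n\frac{[2\eta+2a_i][\gamma-a'_i][\lambda+\gamma+a'_i]\,\theta_{2i-n-2}}{[\gamma+\eta+a_i][\lambda+\gamma+\eta+a_i]\,\theta_{n-i}}
\cdot\frac{\prod_{i,j}g(a_i,a'_j)\;\det\bigl(1/g(a_i,a'_j)\bigr)}{\prod_{i<j}[a_i+a_j][a_i-a_j][a'_j+a'_i][a'_j-a'_i]},
\end{equation}
where $g(a,a')=[a+a'+\eta][a+a'-\eta][a-a'+\eta][a-a'-\eta]$. Hietala~\cite{Hie} specialized this formula to three-colorings and obtained polynomials of Bazhanov and Mangazeev. We make the same specialization, but keep the answer as a determinant.

\begin{lemma}\label{lem:vs}
If $t_0t_1t_2=1$, then $\sum_A\prod_rt_r^{m_r(A)}=t_0^{\chi(n\not\equiv1)}D_n(t_0^{-1}+t_1^{-1}+t_2^{-1})$, where $A$ runs over the VSASMs of order $2n+1$.
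\end{lemma}

\begin{proof}
As in the proof of Theorem~\ref{thm:two}, it is enough to take $t_h=\Pi/\theta_h^3$. Let $a_i,a'_j\to0$ and put $\gamma=\eta-\lambda$. An entry $-1$ in the left column now has weight $0$, and an entry $1$ has weight $\theta_0/\theta_1$. The surviving arrays are exactly the arrays $(h_{2n-i,n-j}-n)$, with $0\le i\le 2n$ and $0\le j\le n$, coming from VSASMs.

The block weights are given by \eqref{eq:homweight}. By the vertex counts in \cite[Lemma~3.1]{Hie}, the product of their signs is $(-1)^{\binom n2}$ for every array. The entry left out of the denominator is the southwest one in odd rows of blocks and the southeast one in even rows. Thus each interior entry occurs in three denominators. With $P_\pm=\prod_{j=1}^{n-1}\theta_{\pm j}$, the boundary entries contribute the denominator
\[
C=\theta_0^{2n+1}\theta_1^n\theta_nP_+^3P_-^2\prod_{i=1}^n\theta_{2i-n-1}.
\]
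The total weight is therefore
\begin{equation}\label{eq:total}
(-1)^{\binom n2}\,\Pi^{3n-1}C^{-1}(\theta_0/\theta_1)^n\sum_A\prod_rt_r^{m_r(A)}.
\end{equation}

The first factor of \eqref{eq:filali} tends to $(\theta_2/\theta_1)^n(\theta_0P_+)^{-1}\prod_i\theta_{2i-n-2}$. For the second factor, consider
\[
\frac{g(a,a')}{\bigl([a+\eta][a-\eta][a'+\eta][a'-\eta]\bigr)^2}.
\]
This is even and elliptic in each variable, with at most double poles at $\pm\eta$. So it is a symmetric polynomial of degree at most $2$ in each of $x=\omega(a)$ and $y=\omega(a')$. Setting $a'=0$ shows that it equals $1$ when $y=0$. Letting $a'\to\eta$ shows that the coefficient of $y^2$ is $-x$. It is thus $1-Exy-x^2y-xy^2$ for some $E$ independent of $n$. Since $\omega(s)=[s]^2+O(s^4)$, the second factor of \eqref{eq:filali} tends to $(-1)^{\binom n2}D_n(E)$.

Equate the limit of \eqref{eq:filali} with \eqref{eq:total}, and use $\prod_i\theta_{2i-n-1}\theta_{2i-n-2}=\theta_{-n}\theta_0P_+P_-$. We find
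\[
\sum_A\prod_rt_r^{m_r(A)}=\frac{\theta_0\theta_n\theta_{-n}(P_+P_-)^3}{\Pi^{2n-1}}\,D_n(E)=t_0^{\chi(n\not\equiv1)}D_n(E).
\]
For $n=2$ the left side is $t_0(t_0t_1+t_0t_2+t_1t_2)$, and $D_2(E)=E$. Hence $E=t_0^{-1}+t_1^{-1}+t_2^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vs}]
Combine Lemmas~\ref{lem:double} and~\ref{lem:vs} with $t_r=w_r^{-2}$. The sums $m_0+m_1+m_2$ and $s_0+s_1+s_2$ depend only on $n$. So the generating functions on $w_0w_1w_2=1$ determine the two joint distributions.
\end{proof}

Unlike Theorem~\ref{thm:vs}, Theorem~\ref{thm:one} is not an equidistribution, because of the factor $\cos\nu\phi$. For $c\ge1$, however, that factor lies between $1$ and $(2c)^n$, while $m$ ranges over an interval of length about $n^2/4$ \cite[Corollary~3.3]{Ros2}. In this sense it is a boundary correction to a match between the bulk statistics $2m$ and $k+\ell$. A bijective proof of Theorem~\ref{thm:vs} remains open, and would be a natural first step toward a combinatorial explanation of Theorem~\ref{thm:two}.

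\end{document}
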